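\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\HA}{\mathbf{HA}}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sl}{\mathbf{S}_\lambda}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lif}{\mathbin{\rightarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Ordinals in the Lindenbaum Algebra of Heyting Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The Lindenbaum algebras of all consistent, recursively axiomatized
  extensions of Peano arithmetic are isomorphic. The paper shows that
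  the Lindenbaum algebra of an intuitionistic arithmetic, by contrast,
  can determine its proof-theoretic ordinal. An invariant of Heyting
  algebras is defined which takes the value~$\eps_1$ for Heyting
  arithmetic~$\HA$, and the value $\eps_{\gamma+1}$ for $\HA$ with
  transfinite induction below~$\eps_\gamma<\Gamma_0$. It follows that
  the algebras of $\HA$ and of $\HA$ with uniform reflection are not
  isomorphic. They are not even elementarily equivalent, and the second
  does not embed in the first. The elementary theory of each has the
  degree of true arithmetic. The method also yields a four-generated,
  recursively enumerable Heyting algebra which has the disjunction
  property and validates the admissible rules of~$\HA$, but does not
  embed in its Lindenbaum algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Lindenbaum algebra~$\HH_T$ of a theory~$T$ consists of its
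sentences up to provable equivalence, with the propositional
connectives as operations. For classical arithmetic it retains no
information about the theory: the algebras of any two consistent,
recursively enumerable (r.e.)\ extensions of Peano arithmetic are
isomorphic, and even recursively so~\cite{PK}. For a theory based on
intuitionistic logic, $\HH_T$ is a Heyting algebra, and much less is
known.

Two basic results describe the algebra of Heyting arithmetic~$\HA$:
\begin{enumerate}
  \item De Jongh's theorem: the equations valid in $\HH_{\HA}$ are just
  those valid in all Heyting algebras~\cite{dJ,Smo}.
  \item Visser's theorem: the propositional rules valid in $\HH_{\HA}$
  are just those admissible in intuitionistic propositional
  logic~\cite{Vis}. Iemhoff~\cite{Iem} showed that the so-called Visser
  rules are a basis for them.
\end{enumerate}
Together with the disjunction property, these results determine the
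universal theory of~$\HH_{\HA}$.\footnote{See \cite{dJVV} for the
history of de Jongh's theorem and its extensions.} They cannot tell
$\HA$ from $\HA+\RFN(\HA)$, its extension by the uniform reflection
schema, since the algebras of the two theories satisfy the same
universal sentences (Remark~\ref{rem:universal}).

What lies beyond the universal theory is the subject of three questions
in the problem list of Beklemishev and Visser~\cite{BV}, which we give
in our own wording and order. Are the Lindenbaum algebras of $\HA$ and
of $\HA+\RFN(\HA)$ isomorphic? Is the elementary theory of $\HH_{\HA}$
decidable? Which r.e.\ Heyting algebras embed in~$\HH_{\HA}$? In this
paper we answer the first two questions in the negative. We do not
obtain the characterization asked for in the third, but we refute the
obvious candidate for one.

The closest earlier work is that of de Jongh and Visser~\cite{dJV}, who
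proved that every nontrivial r.e.\ Heyting algebra with the disjunction
property embeds in the algebra of a certain extension $\HA^*$ of~$\HA$,
and that of Shavrukov. He proved that the diagonalizable algebras of
Peano arithmetic and of set theory are not isomorphic~\cite{Sh93}, and
that their elementary theories are undecidable~\cite{Sh97}. A
diagonalizable algebra, however, has the provability predicate as an
additional operation. In $\HH_T$ we have only the connectives.

Our approach has a parallel in Baaz and Zach's study of epsilon
theorems in intermediate logics~\cite{BZ}. A critical formula of the
$\eps$-calculus says that some term is an extremal witness for a
formula. Baaz and Zach show that if the competing witnesses are finitely
many and given in advance, the extremal one can be removed by a case
distinction. If it can be removed in general, then there is a bound on
the length of chains of truth values in the underlying logic
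\cite[\S\S6--8]{BZ}. A principle about witnesses thus leaves a purely
propositional trace, namely a chain condition. In their setting the
bound is a natural number. There is a similar trace of the
least-witness principles of arithmetic (cf.\ \cite[\S12]{BZ}), and
here the bound is an ordinal. None of the theorems of \cite{BZ} is
assumed.

After some preliminaries (Section~\ref{sec:prelim}), we define in
Section~\ref{sec:tests} certain pairs of elements of a Heyting
algebra~$H$, called tests. Each test determines a subset of~$H$, and
$o(H)$ is the supremum of the heights of these subsets. Our aim is to
compute it for the algebra~$\HH_\lambda$ of~$\HA_\lambda$, i.e., of
$\HA$ with transfinite induction below an epsilon number~$\lambda$.

Section~\ref{sec:slash} introduces a form of Aczel's slash. In
Section~\ref{sec:upper} we combine it with cut elimination to show that
every test in $\HH_\lambda$ has height less than~$\lambda^+$, the next
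epsilon number (Theorem~\ref{thm:upper}). The bound is sharp. In
Section~\ref{sec:lower} we construct tests whose heights are cofinal
in~$\lambda^+$, although $\HA_\lambda$ does not prove transfinite
induction that far: where induction is not available, a finite case
distinction takes its place. So $o(\HH_\lambda)=\lambda^+$
(Theorem~\ref{thm:main}), and this answers the first question
(Corollary~\ref{cor:noniso}).

In Section~\ref{sec:arith} we interpret true arithmetic
in~$\HH_\lambda$ (Theorem~\ref{thm:arith}), which answers the second
question. The interpretation also makes $o(\HH_\lambda)$ visible to
first-order sentences, so no two of the algebras are elementarily
equivalent (Theorem~\ref{thm:elem}). Subalgebras are discussed in
Section~\ref{sec:sub}. Table~\ref{tab:results} summarizes the results.

\begin{table}
\begin{tabular}{l|l|l}
  \hline\hline
  Question & Answer & \\
  \hline
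  Value of $o(\HH_\lambda)$ & $\lambda^+$ & \ref{thm:main}\\
  Does $\HH_\mu$ embed in $\HH_\lambda$ for some $\mu>\lambda$? & No &
    \ref{cor:noniso}\\
  Is the elementary theory of $\HH_\lambda$ decidable? & No &
    \ref{thm:arith}\\
  Is $\HH_\mu\equiv\HH_\lambda$ for some $\mu\neq\lambda$? & No &
    \ref{thm:elem}\\
  Do the Visser rules suffice for embeddability? & No &
    \ref{thm:sub}\\
  \hline\hline
\end{tabular}
\vspace{4pt}
\caption{Results. $\HH_{\eps_0}$ is the algebra of $\HA$, and
$\HH_{\eps_1}$ that of $\HA+\RFN(\HA)$.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We formulate $\HA$ with symbols for all primitive recursive functions.
$\lnot A$ abbreviates $A\lif\bot$, and we write $n$ both for a number
and for its numeral. Our metatheory is classical.

\begin{defn}
  A \emph{theory} is an r.e.\ set of arithmetical sentences which
  contains $\HA$ and is closed under intuitionistic derivability. It is
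  \emph{true} if all its members hold in~$\Nat$. Its \emph{Lindenbaum
  algebra}~$\HH_T$ is the Heyting algebra of sentences modulo
  $T$-provable equivalence.
\end{defn}

We use the same letter for a sentence and for its class. So $a\le b$
means that $T\vdash a\lif b$. Embeddings of Heyting algebras are
injective maps which preserve $0$, $1$, $\land$, $\lor$, and~$\lif$;
they need not be recursive. An element $a$ is \emph{regular} if
$\lnot\lnot a=a$. The regular elements form a Boolean algebra with meet
$a\land b$, complement~$\lnot a$, and join $\lnot\lnot(a\lor b)$.

Fix the usual primitive recursive notation system for the ordinals
below~$\Gamma_0$, arranged so that every number is a notation, and
identify ordinals with their notations. Inside formulas, $x\prec y$ is
an atomic formula expressing the order of the notations, $\oplus$ is
ordinal addition, and $<$ is the ordinary order of the numbers. $\HA$
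proves that $\prec$ is a decidable linear order, as well as the
elementary laws of ordinal arithmetic. Let
\begin{align*}
  \Prog(A) &\equiv \forall x(\forall y(y\prec x\lif A(y))\lif A(x)),\\
  \TI(t,A) &\equiv \Prog(A)\lif\forall x(x\prec t\lif A(x)).
\end{align*}
Throughout, $\lambda$ and $\mu$ are epsilon numbers below~$\Gamma_0$.
The least epsilon number greater than $\lambda$ is denoted
by~$\lambda^+$. It is the supremum of $\lambda+1$, $\omega^{\lambda+1}$,
$\omega^{\omega^{\lambda+1}}$,~\dots

\begin{defn}
  $\HA_\lambda$ is $\HA$ together with the universal closures of
  $\TI(\alpha,A)$, for all formulas $A$ and all $\alpha<\lambda$. Its
  Lindenbaum algebra is~$\HH_\lambda$.
\end{defn}

The \emph{jump} of a formula $A(x)$ is
\[
  A^j(x)\equiv\forall y\bigl(\forall z(z\prec y\lif A(z))\lif
  \forall z(z\prec y\oplus\omega^x\lif A(z))\bigr).
\]
Gentzen~\cite{Gen} showed that $\TI(\beta,A^j)$ implies
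$\TI(\omega^\beta,A)$, and his proof is available in~$\HA$ (see
\cite[\S10.2]{TS}). Also, $\TI(\beta,A)$ implies $\TI(\beta+1,A)$.
Consequently $\HA_{\eps_0}=\HA$, and we have:

\begin{lem}[Gentzen]\label{lem:gentzen}
  For every $\alpha<\lambda^+$ and every formula $A$ there is a
  formula~$B$, obtained from $A$ by finitely many jumps, such that
  $\HA\vdash\TI(\lambda,B)\lif\TI(\alpha,A)$.
\end{lem}

The schema $\RFN(\HA)$ consists of the sentences $\forall
x(\mathrm{Pr}_{\HA}(\ulcorner A(\dot x)\urcorner)\lif A(x))$. By the
theorem of Kreisel and L\'evy~\cite{KL}, it is equivalent over $\HA$ to
the schema $\TI(\eps_0,A)$. So $\HA+\RFN(\HA)=\HA_{\eps_1}$. (To separate
this theory from $\HA$ we need only the easy direction of the
equivalence; see Remark~\ref{rem:KL}.)

We will need a supply of independent sentences. The following is a
simple case of Kripke's flexible formulas~\cite{Kri}.

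\begin{lem}\label{lem:flex}
  If $T$ is a consistent theory, there is a $\Sigma_1$-formula $F(x)$
  such that $\HA\vdash F(x)\land F(y)\lif x=y$, the sentence $\exists
  x\,F(x)$ is false, and $T\nvdash\lnot F(n)$ for all~$n$.
\end{lem}

\begin{proof}
  By the recursion theorem, let $F(x)$ say that the following
  computation halts with output~$x$: enumerate~$T$ until a sentence of
  the form $\lnot F(n)$ appears, and output~$n$. If the computation
  halted with output~$n$, then $F(n)$ would be a true $\Sigma_1$-sentence
  and so provable in~$\HA$, and $T$ would be inconsistent.
\end{proof}

Given such an~$F$, and a set $S\subseteq\Nat$ presented by a
quantifier-free formula, we write
\[
  [S]\equiv\forall x(F(x)\lif x\in S).
\]

\begin{lem}\label{lem:sets}
  Suppose $T$ is true, $F$ is as in Lemma~\ref{lem:flex}, and
  $b\equiv\exists x\,F(x)$. Then in~$\HH_T$:
  \begin{enumerate}
    \item $[S]$ is regular, $(b\lif[S])=[S]$, and
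    $0\neq\lnot b=[\emptyset]\le[S]$.
    \item $[S]\land[S']=[S\cap S']$. If $\HA$ proves $S\subseteq S'$,
    then $[S]\le[S']$.
    \item If $[S]\le[S']$, then $S\subseteq S'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) $[S]$ is regular because $x\in S$ is decidable, and $b\lif[S]$
  implies $[S]$ because $F(x)$ implies~$b$. Since $\lnot b$ and $T$ are
  true, $\lnot b\neq0$. The remaining claims and (2) are immediate.

  (3) Suppose $n\in S\setminus S'$. Then $F(n)\le[S]$ by the uniqueness
  of the output, and $F(n)\land[S']=0$. Since $F(n)\neq0$, we cannot
  have $[S]\le[S']$.
\end{proof}

\section{Least Witnesses and Tests}\label{sec:tests}

Let $Z(x)$ be a formula which holds for some~$x$ and is increasing, in
the sense that $Z(x)$ implies $Z(y)$ whenever $x\prec y$. The critical
formulas which make a term $e$ a least witness for~$Z$ are
\[
  Z(t)\lif Z(e) \qquad\text{and}\qquad Z(t)\lif(t\prec e\lif\bot).
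\]
Replace $\bot$ in the second by a sentence~$c$. We then have $Z(t)\lif
c$ for $t\prec e$, and $Z(t)$ for all other~$t$. So the critical
formulas imply every instance of
\[
  Z(t)\lor(Z(t)\lif c).
\]
These consequences mention neither $e$ nor~$\prec$, and make sense in
any Heyting algebra. We will consider an assumption~$p$ which has such
consequences, and which can be eliminated from proofs of~$c$ in the
sense that $p\lif c$ implies~$c$.

\begin{defn}
  A \emph{test} in a Heyting algebra~$H$ is a pair $(b,p)$ of elements
  such that $\lnot b\neq0$ and
  \[
    (p\lif c)\le c,\qquad\text{where } c=b\lor\lnot b.
  \]
  The set of elements \emph{decided} by the test is
  \[
    D(b,p)=\{z\in H : z\neq\lnot b,\ (b\lif z)=z,\
    p\le z\lor(z\lif c)\}.
  \]
\end{defn}

Note that $(b\lif z)=z$ implies $\lnot b\le z$. The \emph{height} of a
well-founded relation is the least ordinal greater than the ranks of all
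its elements.

\begin{defn}
  The \emph{height} of a test $(b,p)$ is the height of $D(b,p)$ under
  the strict order of~$H$ if this order is well-founded on $D(b,p)$, and
  $\infty$ otherwise. The supremum of the heights of all tests in $H$
  is~$o(H)$.
\end{defn}

\begin{prop}\label{prop:mono}
  If $H$ embeds in~$H'$, then $o(H)\le o(H')$.
\end{prop}

\begin{proof}
  The defining conditions are quantifier-free. So an embedding~$f$ takes
  a test $(b,p)$ to a test, and maps $D(b,p)$ into $D(f(b),f(p))$,
  preserving the strict order.
\end{proof}

In an atomless Boolean algebra $c=1$, the pair $(b,1)$ is a test for any
$b\neq1$, and it decides every element strictly above~$\lnot b$. So
$o(\HH_T)=\infty$ for all consistent classical theories~$T$.

\section{A Slash for Sets of Sentences}\label{sec:slash}

The following relation is Aczel's slash~\cite{Acz}, evaluated on an
ordered set of theories instead of a single one. It corresponds to
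Smory\'nski's operation of placing the standard model below a family of
Kripke models~\cite{Smo}, except that many nodes are added at once.

\begin{defn}\label{defn:slash}
  Let $T$ be a theory, $c$ a sentence, and $N$ a set of sentences,
  called \emph{nodes}. For a node $z$, let $\vdash_z A$ mean $T\vdash
  z\land c\lif A$. We define $z\Vdash A$ (``$z$ forces~$A$'') for
  sentences~$A$ as follows:
  \begin{enumerate}
    \item If $A$ is atomic, $z\Vdash A$ iff $A$ is true; and
    $z\nVdash\bot$.
    \item $z\Vdash A\land B$ iff $z\Vdash A$ and $z\Vdash B$.
    \item $z\Vdash A\lor B$ iff $z\Vdash A$ or $z\Vdash B$.
    \item $z\Vdash\exists x\,A(x)$ iff $z\Vdash A(n)$ for some~$n$.
    \item $z\Vdash\forall x\,A(x)$ iff $\vdash_z\forall x\,A(x)$ and
    $z\Vdash A(n)$ for all~$n$.
    \item $z\Vdash A\lif B$ iff $\vdash_z A\lif B$ and every node
    $y\le z$ which forces $A$ also forces~$B$.
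  \end{enumerate}
\end{defn}

Here $\le$ is the order of~$\HH_T$, so the nodes accessible from~$z$ are
those which imply it. A node need not force $c$, nor need it force
itself.

\begin{lem}\label{lem:basic}
  \leavevmode
  \begin{enumerate}
    \item If $z\Vdash A$, then $\vdash_z A$.
    \item If $z\Vdash A$ and $y\le z$ is a node, then $y\Vdash A$.
    \item If the closed term $t$ has value~$n$, then $z\Vdash A(t)$ iff
    $z\Vdash A(n)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By induction on~$A$. For (1) and (3), use that $\HA$ proves all true
  atomic sentences, including $t=n$. For (2), use that $\vdash_z B$
  implies $\vdash_y B$.
\end{proof}

\begin{lem}\label{lem:sound}
  The set of sentences forced by a node is closed under intuitionistic
  derivability. If $T\supseteq\HA_\lambda$, it contains~$\HA_\lambda$.
\end{lem}

\begin{proof}
  We show by induction on a natural deduction derivation of $B$
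  from~$\Gamma$ that, under any substitution of numerals for the free
  variables, a node~$z$ which forces $\Gamma$ forces~$B$. By
  Lemma~\ref{lem:basic}(1) we know in any case that $\vdash_z B$. This
  takes care of the provability conditions in the introduction rules
  for $\lif$ and~$\forall$. The remaining condition follows from the
  induction hypothesis, applied in the case of $\lif$ to the nodes $y\le
  z$ (which force $\Gamma$ by Lemma~\ref{lem:basic}(2)), and in the case
  of $\forall$ to all values of the eigenvariable. For
  $\forall$-elimination and $\exists$-introduction use
  Lemma~\ref{lem:basic}(3). The other rules are immediate.

  Now consider the axioms. They and their numerical instances are
  provable in~$T$. The axioms for equality, successor, and the function
  symbols are closures of true equations, or of true implications from
  equations to an equation or~$\bot$, and so are forced. Suppose a node
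  $y$ forces $A(0)$ and $\forall x(A(x)\lif A(x+1))$. Then $y\Vdash A(n)$
  for all~$n$, by induction on~$n$, and $\vdash_y\forall x\,A(x)$ by
  Lemma~\ref{lem:basic}(1) and induction in~$T$. So the induction axioms
  are forced.

  Finally, suppose $\alpha<\lambda$ and $y\Vdash\Prog(A)$. Then
  $\vdash_y\Prog(A)$, and so $\vdash_y\forall x(x\prec n\lif A(x))$ for
  every $n\preceq\alpha$. Since $m\prec n$ is forced only if it is true,
  Lemma~\ref{lem:basic}(2) gives, for $n\preceq\alpha$:
  \begin{equation*}
    \text{if $y\Vdash A(m)$ for all $m\prec n$, then
    $y\Vdash\forall x(x\prec n\lif A(x))$.}\tag{$*$}
  \end{equation*}
  As $y\Vdash\Prog(A)$, the conclusion of $(*)$ implies $y\Vdash A(n)$.
  By transfinite induction up to~$\alpha$, $y\Vdash A(m)$ for all
  $m\prec\alpha$. Now apply $(*)$ with $n=\alpha$.
\end{proof}

With a single node we recover some familiar closure properties. For
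$n\ge0$, let $V_n$ be the following condition on a Heyting algebra:
\begin{equation*}
  \text{if } a=\bigwedge_{i=1}^n(x_i\lif y_i)\le x_{n+1}\lor x_{n+2},
  \text{ then $a\le x_j$ for some $j\le n+2$.}\tag{$V_n$}
\end{equation*}
$V_0$ is the disjunction property, and the other $V_n$ are the Visser
rules.

\begin{cor}\label{cor:prime}
  \leavevmode
  \begin{enumerate}
    \item Let $a\neq0$ be a regular element of~$\HH_\lambda$. If $a\le
    u\lor v$, then $a\le u$ or $a\le v$. If $a\le\exists x\,A(x)$, then
    $a\le A(n)$ for some~$n$.
    \item $\HH_\lambda$ satisfies every~$V_n$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Take $T=\HA_\lambda$, $c=\top$, and $N=\{a\}$, so that $\vdash_a A$
  means $a\le A$.

  (1) Since $a\neq0$, we have $a\nVdash\lnot a$, and hence
  $a\Vdash\lnot\lnot a$. By Lemma~\ref{lem:sound}, $a$~forces every
  sentence above $\lnot\lnot a=a$. The claims follow from the clauses
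  for $\lor$ and~$\exists$ and Lemma~\ref{lem:basic}(1).

  (2) If $a\le x_j$ for no~$j$, then $a$ forces no~$x_j$. So it forces
  each $x_i\lif y_i$ with $i\le n$, hence it forces~$a$, and hence
  $x_{n+1}\lor x_{n+2}$. This is a contradiction.
\end{proof}

\section{Every Test in $\HH_\lambda$ Has Height Less than $\lambda^+$}
\label{sec:upper}

In this section $T=\HA_\lambda$. We fix sentences $b$ and $p$ which form
a test in~$\HH_\lambda$, let $c\equiv b\lor\lnot b$, and let $D$ be the
set of sentences whose classes are in $D(b,p)$. We first show that $D$
is well-founded, and then measure the proof.

\begin{lem}\label{lem:core}
  Let $N\subseteq D$, and let forcing be defined from $T$, $c$, and~$N$.
  \begin{enumerate}
    \item No node forces $b$ or $\lnot b$. So no node forces~$c$.
    \item If $y$ and $z$ are nodes and $y<z$, then $z\nVdash p$.
    \item If $N\neq\emptyset$, then some node forces~$p$.
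  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Let $z\in D$. If $\vdash_z b$, then $\lnot b\le z\land c\le b$,
  so $\lnot b=0$. If $\vdash_z\lnot b$, then $z\land b\le z\land
  c\le\lnot b$, so $z\le\lnot b$, and so $z=\lnot b$. Both are excluded.
  Now apply Lemma~\ref{lem:basic}(1).

  (2) We have $\vdash_y b\lif y$, and no node forces~$b$. So $y\Vdash
  b\lif y$. Since $y\in D$, the sentences
  \begin{equation}\label{eq:two}
    (b\lif y)\lif y\qquad\text{and}\qquad p\lif(y\lor(y\lif c))
  \end{equation}
  are theorems of~$T$, and so are forced by all nodes. The first yields
  $y\Vdash y$. As $y\nVdash c$, it follows that $z\nVdash y\lif c$.
  Furthermore $z\nVdash y$: otherwise $\vdash_z y$, so $z\land b\le y$,
  and so $z\le(b\lif y)=y$. By the second sentence in~\eqref{eq:two},
  $z\nVdash p$.

  (3) Suppose no node forces~$p$, and let $z$ be a node. Since $\vdash_z
  c$, we have $\vdash_z p\lif c$, and so $z\Vdash p\lif c$. But $(p\lif
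  c)\lif c$ is a theorem of~$T$. So $z\Vdash c$, contrary to~(1).
\end{proof}

By (2) and (3), every nonempty subset of $D$ has a minimal element. Note
that part~(3) rests on a single proof in~$T$, while part~(2) rests on two
proofs for each~$y$, and there is no bound on their complexity. This is
why the bound we obtain is $\lambda^+$ and not~$\lambda$.

Let $L(Y)$ be the language of arithmetic with an additional unary
predicate symbol~$Y$. Let $\Sl$ be the classical theory in $L(Y)$ whose
axioms are all true sentences not containing~$Y$, the equality axioms,
and the closures of induction and of $\TI(\alpha,A)$ for all
$L(Y)$-formulas~$A$ and all $\alpha<\lambda$.

If an $L(Y)$-sentence $G$ holds in $\Nat$ under every interpretation
of~$Y$, it has a cut-free derivation in $\omega$-logic. We write $|G|$
for the least height of such a derivation, the \emph{truth complexity}
of~$G$. We use the following standard results of Gentzen and Sch\"utte;
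see \cite[Chs.~5--7]{Poh}. They are, in order, the embedding of the
axioms, the $\omega$-rule, the elimination of cuts of finite rank, and
the boundedness theorem.

\begin{prop}\label{prop:omega}
  Let $\lambda$ and $\mu$ be epsilon numbers.
  \begin{enumerate}
    \item If $G$ is an axiom of~$\Sl$, then $|G|<\lambda$.
    \item $|\forall x\,G(x)|\le\sup_n(|G(n)|+1)$.
    \item If $G$ follows in classical predicate logic from sentences
    $G_1$, \dots, $G_k$ with $|G_i|<\mu$, then $|G|<\mu$.
    \item Let $\lhd$ be an arithmetically definable, transitive,
    well-founded relation on~$\Nat$, and let $W_\lhd$ be the sentence
    \[
      \forall x(\forall y(y\lhd x\lif Y(y))\lif Y(x))\lif\forall x\,Y(x).
    \]
    If $|W_\lhd|<\mu$, then the height of $\lhd$ is less than~$\mu$.
  \end{enumerate}
\end{prop}

\begin{thm}\label{thm:upper}
  Every test in $\HH_\lambda$ has height less than~$\lambda^+$.
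\end{thm}

\begin{proof}
  Identify sentences with their G\"odel numbers. Since $T$ is r.e., the
  set~$D$ is arithmetical, and so is the relation
  \[
    y\lhd z \quad\text{iff}\quad y,z\in D,\ T\vdash y\lif z,\text{ and }
    T\nvdash z\lif y.
  \]
  It is transitive, and well-founded by Lemma~\ref{lem:core}. Its height
  is at least that of the test.

  Take as set of nodes $N=\{z\in D:\lnot Y(z)\}$. For each fixed
  formula~$A(\vec x)$, unwinding Definition~\ref{defn:slash} gives an
  $L(Y)$-formula in the variables $z$ and~$\vec n$ which expresses
  $z\Vdash A(\vec n)$. For each fixed theorem $A$ of~$T$,
  \begin{equation}\label{eq:formal}
    \Sl\vdash\forall z(z\in N\lif z\Vdash A).
  \end{equation}
  Indeed, the proofs of Lemmas~\ref{lem:basic} and~\ref{lem:sound},
  applied to one derivation, involve forcing for finitely many formulas
  only. Apart from logic, they use facts about $\vdash_z$ and~$\le$,
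  which are true sentences not containing~$Y$, and they use ordinary
  induction and transfinite induction up to some $\alpha<\lambda$ for
  formulas $y\Vdash A(n)$. All of these are axioms of~$\Sl$.

  It follows that $\Sl$ proves parts (1) and~(3) of
  Lemma~\ref{lem:core}; for (3) we apply \eqref{eq:formal} to $(p\lif
  c)\lif c$. Part~(2) is the sentence $\forall y\,G(y)$, where
  \[
    G(y)\equiv\forall z(y\in N\land z\in N\land y\lhd z\lif
    z\nVdash p).
  \]
  This is a single formula of~$L(Y)$, as it mentions forcing only for
  the fixed sentence~$p$. We claim that $\Sl\vdash G(n)$ for each~$n$.
  If $n\notin D$, then this fact is an axiom, and it implies~$G(n)$. If
  $n\in D$, apply \eqref{eq:formal} to the two sentences
  in~\eqref{eq:two}, with $y$ the sentence numbered~$n$, and follow the
  proof of Lemma~\ref{lem:core}(2).

  By Proposition~\ref{prop:omega}(1) and (3), $|G(n)|<\lambda$ for
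  all~$n$. So $|\forall y\,G(y)|\le\lambda$.

  Now reason in $\Sl+\forall y\,G(y)$, and assume the antecedent
  of~$W_\lhd$. Every $z$ outside $Y$ has a $\lhd$-predecessor
  outside~$Y$. Hence the complement of $Y$ is~$N$, and every node has a
  smaller node. By $\forall y\,G(y)$, no node forces~$p$. By
  Lemma~\ref{lem:core}(3), $N$ is empty, i.e., $\forall x\,Y(x)$.

  Thus $W_\lhd$ is a logical consequence of finitely many sentences of
  truth complexity at most~$\lambda$. The theorem follows by
  Proposition~\ref{prop:omega}(3) and~(4), with $\mu=\lambda^+$.
\end{proof}

\section{Tests of Large Height}\label{sec:lower}

Suppose $Z(x)$ is increasing and $Z(\alpha)$ is provable. If
$\alpha<\lambda$, it is not hard to see that the sentence
\[
  \forall x(Z(x)\lor(Z(x)\lif c))
\]
can be eliminated from proofs of $c$ in~$\HA_\lambda$, by transfinite
induction up to~$\alpha$. To go beyond~$\lambda$, we weaken this
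sentence so that it decides $Z(x)$ only if the first $x$ instances of a
suitable induction principle hold. Each standard instance is provable,
so the weaker sentence still decides every~$Z(n)$. If all instances
hold, they provide the induction needed for the elimination. If one
fails, only boundedly many $Z(x)$ remain to be decided, and a case
distinction suffices.\footnote{The guard is reminiscent of Feferman's
provability predicate~\cite{Fef}, and the use of $c$ in place of $\bot$
is familiar from Friedman's translation~\cite{Fri}. The case distinction
plays the part of the finite elimination sets of~\cite{BZ}.} The
following notion lets us argue in this way intuitionistically.

\begin{defn}
  A formula $A$ is \emph{$c$-stable} if $\HA\vdash((A\lif c)\lif c)\lif
  A$.
\end{defn}

\begin{lem}\label{lem:stable}
  Every formula $B\lif c$ is $c$-stable. If $A$ is $c$-stable, so are
  $B\lif A$, $\forall x\,A$, $A^j$, and $\TI(t,A)$.
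\end{lem}

\begin{proof}
  The sentence $c$ is itself $c$-stable. Let $A$ be $c$-stable, and
  assume $((B\lif A)\lif c)\lif c$ and~$B$. From $A\lif c$ we get $(B\lif
  A)\lif c$, and so~$c$. Thus $(A\lif c)\lif c$, and so~$A$. The case of
  $\forall x\,A$ is the same, since $A\lif c$ implies $(\forall
  x\,A)\lif c$. The last two formulas are built from $A$ by these two
  operations.
\end{proof}

\begin{lem}\label{lem:elim}
  Let $\alpha<\lambda^+$, let $c$ be a sentence, and let $Z(x)$ be a
  formula such that $\HA$ proves $Z(\alpha)$ and $x\prec y\land
  Z(x)\lif Z(y)$. Then there is a sentence~$p$ such that
  \begin{enumerate}
    \item $\HA_\lambda\vdash p\lif(Z(n)\lor(Z(n)\lif c))$ for every~$n$,
    and
    \item $\HA\vdash(p\lif c)\lif c$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $A(x)\equiv Z(x)\lif c$ and $\Delta(x)\equiv Z(x)\lor A(x)$. By
  Lemma~\ref{lem:gentzen} there is an iterated jump $B$ of~$A$ such that
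  \begin{equation}\label{eq:jump}
    \HA\vdash\TI(\lambda,B)\lif\TI(\alpha+1,A).
  \end{equation}
  Define
  \begin{align*}
    R(x)&\equiv\forall y(y\le x\land y\prec\lambda\lif\TI(y,B)),\\
    p&\equiv\forall x(R(x)\lif\Delta(x)).
  \end{align*}
  For each~$n$, $R(n)$ is equivalent to a finite conjunction of axioms
  of~$\HA_\lambda$. This proves~(1). Note also that $R(x)$ is $c$-stable
  by Lemma~\ref{lem:stable}, and that $R(y)$ implies $R(x)$ for $x\le y$.

  For (2) we reason in~$\HA$. We first show, by induction on~$x$, that
  boundedly many decisions can be eliminated:
  \begin{equation}\label{eq:finite}
    \bigl((\forall y<x\ \Delta(y))\lif c\bigr)\lif c.
  \end{equation}
  This is trivial for $x=0$. Assume it for~$x$, and assume $(\forall
  y\le x\ \Delta(y))\lif c$. Suppose $\forall y<x\ \Delta(y)$. Then
  $\Delta(x)\lif c$, so $Z(x)\lif c$, so $\Delta(x)$, and so~$c$.
  Discharging the supposition, we obtain $c$ by the induction
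  hypothesis.

  Now assume $p\lif c$. We show that $R(x)$ holds for every~$x$. Suppose
  $R(x)\lif c$. Then for $y\ge x$, $R(y)$ implies~$c$, and
  hence~$\Delta(y)$. So $\forall y<x\ \Delta(y)$ implies~$p$, and
  hence~$c$. By \eqref{eq:finite} we get~$c$. We have shown $(R(x)\lif
  c)\lif c$, and $R(x)$ follows by stability.

  Since $\lambda$ is a limit, $\forall x\,R(x)$ implies
  $\TI(\lambda,B)$. By \eqref{eq:jump} we have $\TI(\alpha+1,A)$. It
  remains to verify $\Prog(A)$. Suppose $A(y)$ for all $y\prec x$, and
  suppose~$Z(x)$. For any~$y$, either $y\prec x$ and $A(y)$ holds, or
  $x\preceq y$ and $Z(y)$ holds. So $\forall y\,\Delta(y)$. This
  implies~$p$, and so~$c$. Thus $A(x)$.

  We conclude $A(\alpha)$, i.e., $Z(\alpha)\lif c$, and therefore~$c$.
\end{proof}

For the next result, let $S_n=\{4m+3 : m\preceq n\}$. (The other residue
classes are reserved for Section~\ref{sec:arith}.)

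\begin{prop}\label{prop:lower}
  Let $T\supseteq\HA_\lambda$ be a true theory, and let $F$ and $b$ be
  as in Lemma~\ref{lem:sets}. For every $\alpha<\lambda^+$ there is a
  test $(b,p)$ in~$\HH_T$ such that $n\mapsto[S_n]$ is a strictly
  increasing map from $(\{n:n\prec\alpha\},\prec)$ into $D(b,p)$.
\end{prop}

\begin{proof}
  Apply Lemma~\ref{lem:elim} with $c\equiv b\lor\lnot b$ and $Z(x)\equiv
  (x\prec\alpha\lif[S_x])$. The hypotheses hold since $\HA$ proves that
  $\prec$ is irreflexive and transitive. As $\lnot b\neq0$, the
  resulting pair $(b,p)$ is a test. For $n\prec\alpha$ we have
  $Z(n)=[S_n]$. By Lemma~\ref{lem:sets}, these elements are strictly
  increasing, are different from $[\emptyset]=\lnot b$, and satisfy
  $(b\lif[S_n])=[S_n]$. So they are in $D(b,p)$.
\end{proof}

\begin{thm}\label{thm:main}
  $o(\HH_\lambda)=\lambda^+$. More precisely, a linear order embeds in
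  $D(b,p)$ for some test $(b,p)$ in $\HH_\lambda$ iff it is a well-order
  of type less than~$\lambda^+$.
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:upper} and Proposition~\ref{prop:lower}.
\end{proof}

\begin{cor}\label{cor:noniso}
  If $\lambda<\mu$ and $T\supseteq\HA_\mu$ is a true theory, then
  $\HH_T$ does not embed in~$\HH_\lambda$. In particular, the Lindenbaum
  algebra of $\HA+\RFN(\HA)$ is not isomorphic to that of~$\HA$, nor to
  any of its subalgebras.
\end{cor}

\begin{proof}
  We have $o(\HH_T)\ge\mu^+>\lambda^+=o(\HH_\lambda)$, so
  Proposition~\ref{prop:mono} applies. For the second claim take
  $\lambda=\eps_0$ and $\mu=\eps_1$.
\end{proof}

The corollary also applies to systems in richer languages, via the
subalgebra of arithmetical sentences. For instance, the Lindenbaum
algebra of second-order Heyting arithmetic does not embed
in~$\HH_{\HA}$.

\section{The Elementary Theory of $\HH_\lambda$}\label{sec:arith}

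By Corollary~\ref{cor:prime}, a regular element below a disjunction or
an existential sentence lies below one of the disjuncts or instances. A
single element can therefore code a set of regular elements, even an
infinite one.\footnote{Undecidability of the elementary theories of
free Heyting algebras goes back to Rybakov~\cite{Ryb}. Singling out the
standard model by comparing coded models is a technique from degree
theory; see, e.g.,~\cite{NSS}.} All formulas of the language of Heyting
algebras constructed in this section are independent of~$\lambda$. The
notation $[S]$ refers to a formula $F$ chosen for~$\HA_\lambda$.

\begin{defn}
  $M(x)$ is the set of maximal elements among the nonzero regular
  elements below~$x$.
\end{defn}

The relation $u\in M(x)$ is first-order definable, and $M(x)$ is always
an antichain.

\begin{lem}\label{lem:M}
  Let $U$ be an antichain of nonzero regular elements of~$\HH_\lambda$.
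  \begin{enumerate}
    \item If $U$ is finite, then $M(\bigvee U)=U$.
    \item If $U$ is the set of numerical instances of a formula $A(\vec
    x)$, then $M(\exists\vec x\,A(\vec x))=U$.
  \end{enumerate}
\end{lem}

\begin{proof}
  In both cases the members of $U$ lie below the element in question.
  By Corollary~\ref{cor:prime}(1), every nonzero regular element below
  it lies below a member of~$U$.
\end{proof}

Write $\langle u,v\rangle_e$ for $\lnot\lnot((u\land e)\lor(v\land\lnot
e))$. The \emph{relation coded by} $y$, $y'$, $r$, and~$e$ is
\[
  \{(u,v) : u\in M(y),\ v\in M(y'),\ \langle u,v\rangle_e\in M(r)\}.
\]

\begin{lem}\label{lem:finite}
  For any $x,x'\in\HH_\lambda$, every finite relation $Q\subseteq
  M(x)\times M(x')$ is coded.
\end{lem}

\begin{proof}
  The Boolean algebra of regular elements is atomless. For if $a\neq0$
  is regular, let $F'$ be given by Lemma~\ref{lem:flex} for
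  $\HA_\lambda+a$. Then $a\land\lnot\lnot F'(0)$ and $a\land\lnot\lnot
  F'(1)$ are disjoint, nonzero, and regular.

  Let $U$ and $U'$ be the domain and range of~$Q$. They generate a
  finite Boolean algebra of regular elements. Choose a regular~$e$ such
  that each of its atoms meets both $e$ and~$\lnot e$. For $u_1,u_2\in
  U$ and $v_1,v_2\in U'$ we then have
  \[
    \langle u_1,v_1\rangle_e\le\langle u_2,v_2\rangle_e
    \quad\text{iff}\quad u_1\le u_2\text{ and }v_1\le v_2.
  \]
  Since $U$ and $U'$ are antichains, distinct pairs in $U\times U'$ give
  incomparable, nonzero regular elements. By Lemma~\ref{lem:M}(1), $Q$
  is coded by $\bigvee U$, $\bigvee U'$, $\bigvee_{(u,v)\in Q}\langle
  u,v\rangle_e$, and~$e$.
\end{proof}

Say that $y$ \emph{links} some elements if they all lie below one member
of~$M(y)$. A tuple $\vec x=(x_0,x_1,x_2,y_=,y_+,y_\times)$ determines a
structure $\mathfrak{N}(\vec x)$ with domain $M(x_0)$ as follows. We put
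$u+v=w$ iff there are $v'\in M(x_1)$ and $w'\in M(x_2)$ such that
\[
  y_=\text{ links }v,v';\qquad y_=\text{ links }w,w';\qquad
  y_+\text{ links }u,v',w'.
\]
Multiplication is defined in the same way from~$y_\times$.

\begin{defn}
  The tuple $\vec x$ is a \emph{code} if $\mathfrak{N}(\vec x)$ is the
  non-negative part of a discretely ordered commutative ring (with the
  order and the constants defined from $+$ and~$\times$). It is
  \emph{standard} if $\mathfrak{N}(\vec x)\cong\Nat$.
\end{defn}

\begin{prop}\label{prop:standard}
  There is a standard code in~$\HH_\lambda$, and the set of standard
  codes is definable without parameters.
\end{prop}

\begin{proof}
  Let
  \begin{align*}
    x_i&\equiv\exists n\,[\{4n+i\}]\qquad(i=0,1,2),\\
    y_=&\equiv\exists n\,[\{4n,\ 4n+1,\ 4n+2\}],\\
    y_+&\equiv\exists m\exists n\,[\{4m,\ 4n+1,\ 4(m+n)+2\}],\\
    y_\times&\equiv\exists m\exists n\,[\{4m,\ 4n+1,\ 4mn+2\}].
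  \end{align*}
  By Lemma~\ref{lem:sets}, for finite sets given by listing their
  members, $[S]\le[S']$ iff $S\subseteq S'$. So the instances of each of
  the six sentences form an antichain of nonzero regular elements, and
  Lemma~\ref{lem:M}(2) applies. It follows that $n\mapsto[\{4n\}]$ is an
  isomorphism of $\Nat$ with $\mathfrak{N}(\vec x)$.

  Being a code is a first-order property. Consider the following
  first-order condition on a code~$\vec x$: for every code $\vec x'$ and
  every $a\in\mathfrak{N}(\vec x)$, there are $a'\in\mathfrak{N}(\vec
  x')$ and a coded relation which is an injection of $\{u: u\le a\}$
  into $\{v : v\le a'\}$, the orders being those of the two structures.
  A standard code satisfies the condition by Lemma~\ref{lem:finite}.
  Conversely, if $\vec x$ satisfies it, take $\vec x'$ to be standard.
  Then every element of $\mathfrak{N}(\vec x)$ has finitely many
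  predecessors, so $\vec x$ is standard.
\end{proof}

\begin{thm}\label{thm:arith}
  The elementary theory of $\HH_\lambda$ is many-one equivalent to true
  first-order arithmetic. In particular, the elementary theory of the
  Lindenbaum algebra of $\HA$ is undecidable.
\end{thm}

\begin{proof}
  A sentence in the language of $+$ and $\times$ is true iff
  $\HH_\lambda$ satisfies the statement that it holds in
  $\mathfrak{N}(\vec x)$ for some standard code~$\vec x$. By
  Proposition~\ref{prop:standard} this statement is first-order, and it
  is obtained effectively. In the other direction, $\HH_\lambda$ is the
  quotient of a recursive structure by an r.e.\ congruence, and so is
  interpretable in~$\Nat$.
\end{proof}

\begin{thm}\label{thm:elem}
  For every $\alpha<\Gamma_0$ there is a sentence~$\Phi_\alpha$ in the
  language of Heyting algebras such that, for all~$\lambda$,
  \[
    \HH_\lambda\models\Phi_\alpha\quad\text{iff}\quad\alpha<\lambda^+.
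  \]
  Hence no two of the algebras $\HH_\lambda$ are elementarily
  equivalent. In particular, $\Phi_{\eps_1}$ holds in the Lindenbaum
  algebra of $\HA+\RFN(\HA)$ and fails in that of~$\HA$.
\end{thm}

\begin{proof}
  Fix a definition of $\prec$ in terms of $+$ and~$\times$. Let
  $\Phi_\alpha$ say that there are a standard code~$\vec x$, a test
  $(b,p)$, and elements $r$ and~$e$ such that:
  \begin{enumerate}
    \item for each $u\in M(x_0)$ there is exactly one $w_u\in M(r)$ with
    $u\le w_u$;
    \item the map $u\mapsto w_u\land e$ sends $\{u:\mathfrak{N}(\vec
    x)\models u\prec\alpha\}$ into $D(b,p)$, and is strictly increasing
    on this set with respect to~$\prec$.
  \end{enumerate}
  If $\Phi_\alpha$ holds, there is a test of height at least~$\alpha$.
  So $\alpha<\lambda^+$ by Theorem~\ref{thm:upper}.

  Conversely, let $\alpha<\lambda^+$. Take the code from the proof of
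  Proposition~\ref{prop:standard}, the test from
  Proposition~\ref{prop:lower}, and
  \[
    r\equiv\exists n\,[\{4n\}\cup S_n],\qquad
    e\equiv[\{4m+3:m\in\Nat\}].
  \]
  By Lemma~\ref{lem:sets}, the instances of $r$ form an antichain, so
  they are the members of~$M(r)$. The only one above $u=[\{4n\}]$ is
  $w_u=[\{4n\}\cup S_n]$, and $w_u\land e=[S_n]$. So (1) and (2) hold.

  Finally, if $\lambda<\mu$, then $\Phi_{\lambda^+}$ holds in $\HH_\mu$
  and fails in~$\HH_\lambda$.
\end{proof}

\begin{rem}\label{rem:KL}
  Let $T=\HA+\RFN(\HA)$. The statements about $T$ in
  Corollary~\ref{cor:noniso} and Theorem~\ref{thm:elem} require only the
  inclusion $\HA_{\eps_1}\subseteq T$, which is obtained by applying
  reflection to Gentzen's proofs of transfinite induction
  below~$\eps_0$. For Proposition~\ref{prop:lower} holds for all true
  extensions of~$\HA_{\eps_1}$, and the only other property of the
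  theory used to verify $\Phi_{\eps_1}$ is
  Corollary~\ref{cor:prime}(1). This holds for~$T$, because every node
  forces the reflection axioms: if $\mathrm{Pr}_{\HA}(\ulcorner
  A(n)\urcorner)$ is forced it is true, and then $A(n)$ is forced by
  Lemma~\ref{lem:sound}.
\end{rem}

\section{Subalgebras and the Visser Rules}\label{sec:sub}

A subalgebra of $\HH_{\HA}$ satisfies all universal sentences true
in~$\HH_{\HA}$. By known results, these amount to the conditions~$V_n$.

\begin{prop}\label{prop:universal}
  A Heyting algebra $H$ satisfies all universal sentences true in
  $\HH_{\HA}$ iff $0\neq1$ in $H$ and $H$ satisfies every~$V_n$.
\end{prop}

\begin{proof}
  The ``only if'' direction follows from Corollary~\ref{cor:prime}(2).
  For the other direction, every universal sentence is equivalent to a
  conjunction of sentences of the form ``if $A=1$, then $B_1=1$ or
  \dots\ or $B_k=1$,'' with $k\ge0$. Suppose one of these holds
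  in~$\HH_{\HA}$. Then the rule $A/\bigvee_i B_i$ is admissible
  in~$\HA$. By de Jongh's theorem it is admissible in intuitionistic
  propositional logic, so by Iemhoff's theorem~\cite{Iem} it is
  derivable from the Visser rules. Hence it is valid in~$H$. The
  sentence now follows from $V_0$ and $0\neq1$.
\end{proof}

\begin{rem}\label{rem:universal}
  De Jongh's theorem also holds for $\HA+\RFN(\HA)$~\cite{Smo}. So the
  same proof applies to~$\HH_{\eps_1}$, and the two algebras separated
  in Corollary~\ref{cor:noniso} have the same universal theory.
\end{rem}

In view of the theorem of de Jongh and Visser on~$\HA^*$, one might
expect every nontrivial r.e.\ Heyting algebra which satisfies the $V_n$
to embed in~$\HH_{\HA}$. The algebra $\HH_{\eps_1}$ is a counterexample.
There is also a finitely generated one, in which $p$ behaves like the
Kuznetsov--Muravitsky modality~\cite{KM} applied to~$c$.

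\begin{thm}\label{thm:sub}
  There is an r.e.\ Heyting algebra on four generators which satisfies
  all universal sentences true in~$\HH_{\HA}$, but embeds in
  no~$\HH_\lambda$.
\end{thm}

\begin{proof}
  Let $b$, $p$, $q$, $q'$ be propositional variables and $c\equiv
  b\lor\lnot b$. Let $H$ be the Lindenbaum algebra of the intuitionistic
  propositional theory~$U$ with the axioms
  \[
    (p\lif c)\lif p\qquad\text{and}\qquad p\lif(A\lor(A\lif c)),
  \]
  where $A$ ranges over all formulas in the four variables. Any Kripke
  model in which $p$ and $c$ hold everywhere is a model of~$U$. A
  one-point model with $p$ true and $b$ false shows that $\lnot b\neq0$.
  By the first axiom, $(p\lif c)\le c$. So $(b,p)$ is a test in~$H$, and
  it decides every element $b\lif A$ other than~$\lnot b$.

  Let $A_0$, $A_1$, \dots\ be formulas in $q$ alone which form a
  strictly increasing chain in intuitionistic logic~\cite{Nis}. Then the
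  formulas $A_n\lif q'$ form a strictly decreasing chain; to see that
  $A_n\lif q'$ does not imply $A_{n+1}\lif q'$, substitute $A_n$
  for~$q'$. Every Kripke model for $q$ and~$q'$ becomes a model of~$U$
  when $b$ and $p$ are made true everywhere. So the elements
  $b\lif(A_n\lif q')$ are strictly decreasing in~$H$. Hence
  $o(H)=\infty$, and $H$ embeds in no~$\HH_\lambda$.

  Next we show that a root can be added below any finitely many models
  of~$U$ so that the result is a model of~$U$. Let $b$, $q$, $q'$ be
  false at the new root. If $c$ holds at all old points, then so
  does~$p$, by the first axiom, and we make $p$ true at the root. The
  first axiom holds there, and so does the second, since $A\lif c$ holds
  at the root if $A$ does not. If $c$ fails at some old point, then so
  does $p\lif c$, and we make $p$ false at the root. Then the
  antecedents of all axioms fail at the root, so again the axioms hold.

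  To verify $V_n$, suppose that $a=\bigwedge_{i=1}^n(x_i\lif y_i)$ lies
  below none of $x_1$, \dots,~$x_{n+2}$. For each~$j$, take a model of
  $U$ at whose root $a$ holds and $x_j$ fails, and add a common root. No
  $x_j$ holds at the new root. So $a$ holds there and $x_{n+1}\lor
  x_{n+2}$ does not. The theorem follows by
  Proposition~\ref{prop:universal}.
\end{proof}

\section{Open Problems}

The ordinal $\lambda$ can be recovered from the Lindenbaum algebra
of~$\HA_\lambda$, and even from its elementary theory. We have not
characterized the subalgebras of~$\HH_{\HA}$. Any characterization must
account for the condition that all tests have height less
than~$\eps_1$, which does not follow from the Visser rules. We do not
know whether $\HH_\lambda$ embeds in $\HH_\mu$ when $\lambda<\mu$, nor
whether the two algebras have the same finitely generated subalgebras.

The invariant $o(H)$ does not detect consistency strength as such. A
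true $\Pi_1$-axiom of a theory is forced by every node, so the proof of
Theorem~\ref{thm:main} gives the value $\eps_1$ for
$\HA+\mathrm{Con}(\HA)$ as well. Is the Lindenbaum algebra of this
theory isomorphic to that of~$\HA$? Shavrukov's arguments for
diagonalizable algebras~\cite{Sh93} are sensitive to lengths of proofs,
and it would be interesting to know whether they have a counterpart
without a provability operator.

Finally, the sentences $\Phi_\alpha$ have many quantifier alternations,
while the algebras of $\HA$ and $\HA+\RFN(\HA)$ agree on universal
sentences. Do they agree on $\forall\exists$-sentences, and is the
$\forall\exists$-theory of $\HH_{\HA}$ decidable?

\begin{thebibliography}{99}

\bibitem{Acz} P.~Aczel, Saturated intuitionistic theories,
\emph{Contributions to Mathematical Logic}, North-Holland, 1968,
pp.~1--11.

\bibitem{BZ} M.~Baaz and R.~Zach, Epsilon theorems in intermediate
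logics, \emph{Journal of Symbolic Logic} 87 (2022), 682--720.

\bibitem{BV} L.~Beklemishev and A.~Visser, Problems in the logic of
provability, \emph{Mathematical Problems from Applied Logic~I},
Springer, 2006, pp.~77--136.

\bibitem{Fef} S.~Feferman, Arithmetization of metamathematics in a
general setting, \emph{Fundamenta Mathematicae} 49 (1960), 35--92.

\bibitem{Fri} H.~Friedman, Classically and intuitionistically provably
recursive functions, \emph{Higher Set Theory}, Lecture Notes in
Mathematics 669, Springer, 1978, pp.~21--27.

\bibitem{Gen} G.~Gentzen, Beweisbarkeit und Unbeweisbarkeit von
Anfangsf\"allen der transfiniten Induktion in der reinen Zahlentheorie,
\emph{Mathematische Annalen} 119 (1943), 140--161.

\bibitem{Iem} R.~Iemhoff, On the admissible rules of intuitionistic
propositional logic, \emph{Journal of Symbolic Logic} 66 (2001),
281--294.

\bibitem{dJ} D.~de Jongh, The maximality of the intuitionistic predicate
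calculus with respect to Heyting's arithmetic (abstract), \emph{Journal
of Symbolic Logic} 35 (1970), 606.

\bibitem{dJVV} D.~de Jongh, R.~Verbrugge, and A.~Visser, Intermediate
logics and the de Jongh property, \emph{Archive for Mathematical Logic}
50 (2011), 197--213.

\bibitem{dJV} D.~de Jongh and A.~Visser, Embeddings of Heyting algebras,
\emph{Logic: From Foundations to Applications}, Oxford University Press,
1996, pp.~187--213.

\bibitem{KL} G.~Kreisel and A.~L\'evy, Reflection principles and their
use for establishing the complexity of axiomatic systems,
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der
Mathematik} 14 (1968), 97--142.

\bibitem{Kri} S.~Kripke, ``Flexible'' predicates of formal number
theory, \emph{Proceedings of the American Mathematical Society} 13
(1962), 647--650.

\bibitem{KM} A.~V. Kuznetsov and A.~Yu. Muravitsky, On
superintuitionistic logics as fragments of proof logic extensions,
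\emph{Studia Logica} 45 (1986), 77--99.

\bibitem{NSS} A.~Nies, R.~A. Shore, and T.~A. Slaman, Interpretability
and definability in the recursively enumerable degrees,
\emph{Proceedings of the London Mathematical Society} 77 (1998),
241--291.

\bibitem{Nis} I.~Nishimura, On formulas of one variable in
intuitionistic propositional calculus, \emph{Journal of Symbolic Logic}
25 (1960), 327--331.

\bibitem{Poh} W.~Pohlers, \emph{Proof Theory: The First Step into
Impredicativity}, Springer, 2009.

\bibitem{PK} M.~B. Pour-El and S.~Kripke, Deduction-preserving
``recursive isomorphisms'' between theories, \emph{Fundamenta
Mathematicae} 61 (1967), 141--163.

\bibitem{Ryb} V.~V. Rybakov, Elementary theories of free topo-Boolean
and pseudo-Boolean algebras, \emph{Mathematical Notes} 37 (1985),
435--438.

\bibitem{Sh93} V.~Yu. Shavrukov, A note on the diagonalizable algebras
of PA and ZF, \emph{Annals of Pure and Applied Logic} 61 (1993),
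161--173.

\bibitem{Sh97} V.~Yu. Shavrukov, Undecidability in diagonalizable
algebras, \emph{Journal of Symbolic Logic} 62 (1997), 79--116.

\bibitem{Smo} C.~Smory\'nski, Applications of Kripke models,
\emph{Metamathematical Investigation of Intuitionistic Arithmetic and
Analysis} (A.~S. Troelstra, ed.), Lecture Notes in Mathematics 344,
Springer, 1973, pp.~324--391.

\bibitem{TS} A.~S. Troelstra and H.~Schwichtenberg, \emph{Basic Proof
Theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem{Vis} A.~Visser, Rules and arithmetics, \emph{Notre Dame Journal
of Formal Logic} 40 (1999), 116--140.

\end{thebibliography}

\end{document}
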